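\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\inte}{\operatorname{int}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Wrapping a sphere with flat paper:\\[1mm] the least perimeter and the cost of saving area}\\[5mm]
\begin{minipage}{0.9\textwidth}
A flat sheet that may crumple but not stretch can be wrapped around a sphere, but some of it is wasted. The waste can be reduced by cutting the sheet into a more intricate shape, at the price of a longer boundary. Demaine, Demaine, Iacono and Langerman introduced this competition between area and perimeter and proposed several efficient shapes. Here we find optimal ones, among all sheets without holes. The least perimeter of a sheet that wraps the unit sphere is $\pi^2+2\pi$, and the only minimizer is a stadium. The stadium is the first of an infinite sequence of explicit sheets, each of which has exactly the least perimeter possible for its area; the others are double spirals. For any smooth convex surface with Gauss curvature $K$, the least perimeter $P$ compatible with a waste $\eps$ satisfies $\eps P^2\to\frac16(\int K^{1/3})^3$ as $\eps\to0$. The lower bounds allow arbitrary folds and overlaps. They come from describing the sheet as a tree of discs, and comparing the areas these discs sweep out in the plane and on the surface.
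\end{minipage}
\end{center}

\section{Introduction}

A sphere cannot be covered by flat foil without crumpling, so a wrapper always has more area than the sphere it covers. Narrow strips waste little material, but they require a great deal of cutting. This raises two questions, which go back to the work of Demaine, Demaine, Iacono and Langerman \cite{DDIL}. What is the least perimeter of a wrapper? More generally, what is the least perimeter when the area is limited, or in other words, what is the Pareto curve of area against perimeter? As far as we know, both questions have remained open. Our contributions are the following.

\begin{enumerate}
\item[(a)] We answer the first question. The least perimeter for the unit sphere is $\pi^2+2\pi\approx16.15$. It is achieved only by the set of points within distance $\pi/2$ of a segment of length $\pi$.

\item[(b)] We determine the Pareto curve of the sphere exactly at infinitely many points, and we exhibit an optimal sheet at each of them. Between these points we determine the least perimeter up to a bounded additive error. The perimeter itself diverges as the waste tends to zero.

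\item[(c)] For every smooth convex surface we identify the asymptotic behavior of the Pareto curve in the limit of small waste, including the prefactor.
\end{enumerate}

The mechanism is easily seen for a straight strip of half-width $a$ whose midline is laid along the equator. Per unit length, it has area $2a$ and perimeter $2$, and it covers area $2\sin a$. A general sheet has no midline and no definite width. We replace the midline by a tree formed by the centers of inscribed discs, and the half-width by a measure on their radii. The mass of this measure is bounded by the perimeter of the sheet, and its first moment by the area. Its integral against the sine bounds the area that the sheet can cover. Concavity of the sine then favors sheets of constant width, and for certain widths such a sheet covers the sphere with no overlap at all.

Three limitations should be stated. Our sheets may have any outline, but they have no holes. We do not find the exact optimum between the special points in (b). Finally, (c) concerns only convex surfaces, since our lower bound uses the sign of the curvature.

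Section \ref{sec:start} formulates the problem, states the results and reviews earlier work. Section \ref{sec:upper} constructs the wrappers. Section \ref{sec:lower} proves the lower bounds and the uniqueness of the stadium.

\section{Getting started}\label{sec:start}

\subsection{Problem set up}

\noindent{\sc The surface.} Throughout, $M$ is the boundary of a smooth convex body in $\R^3$. We write $d_M$ for its intrinsic distance, $K\ge0$ for its Gauss curvature, and $|\cdot|$ for area. The main example is the unit sphere $\Sp$.
\medskip

\noindent{\sc Sheets and wrappings.} A \emph{sheet} is a compact region $D\subset\R^2$ bounded by a rectifiable Jordan curve. Its area and perimeter are $A(D)$ and $P(D)$. A continuous map $f:D\to M$ is \emph{short} if it does not increase the length of any curve. Following \cite{DDIL}, we say that $D$ \emph{wraps} $M$ if there is a short map of $D$ onto $M$. The map need not be injective or preserve orientation. Nothing is gained by letting the paper stand away from the surface, because the nearest-point projection onto a convex body is short.

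Short maps do not increase area, so a sheet that wraps $M$ has $A(D)\ge|M|$. The Pareto curve is the graph of the nonincreasing function
\[
\Pi_M(A):=\inf\{P(D): D\text{ wraps }M,\ A(D)\le A\},\qquad A>|M|.
\]

\noindent{\sc The comparison curve.} For $0<a\le\pi/2$ we set
\begin{equation}\label{eq:curve}
L_a:=\pi\cot\frac a2,\qquad A_a:=\pi a^2+2aL_a,\qquad P_a:=2\pi a+2L_a .
\end{equation}
Thus $A_a$ and $P_a$ are the area and perimeter of a planar tube of radius $a$, with rounded ends, around a curve of length $L_a$. This length is the one for which the corresponding tube on $\Sp$ has the area of the whole sphere:
\begin{equation}\label{eq:fill}
2\pi(1-\cos a)+2L_a\sin a=4\pi .
\end{equation}
Differentiation gives
\begin{equation}\label{eq:deriv}
\frac{dA_a}{da}=\frac{\pi(\sin a-a\cos a)}{\sin^2(a/2)},\qquad
\frac{dP_a}{da}=-\frac{\pi\cos a}{\sin^2(a/2)} .
\end{equation}
As $a$ increases from $0$ to $\pi/2$, the area $A_a$ increases from $4\pi$ to $\pi^2+\pi^3/4$, and $P_a$ decreases from $\infty$ to $\pi^2+2\pi$.

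\subsection{Main results}

We begin with the problem in which the area is unrestricted. Let $D_2$ be the \emph{stadium} of all points within distance $\pi/2$ of a segment of length $\pi$.

\begin{thm}\label{thm:stadium}
Every sheet that wraps $\Sp$ has perimeter at least $\pi^2+2\pi$. The stadium $D_2$ wraps $\Sp$ and has this perimeter, and up to congruence it is the only such sheet.
\end{thm}
\begin{proof}
The wrapping is given by Proposition \ref{prop:spiral} with $k=2$. The bound is Proposition \ref{prop:sphere} with $a=\pi/2$, and uniqueness is Proposition \ref{prop:unique}.
\end{proof}

In particular $\Pi_{\Sp}$ is constant for $A\ge A_{\pi/2}$. The next theorem covers all smaller areas.

\begin{thm}\label{thm:pareto}
For every $a\in(0,\pi/2]$,
\[
P_a\le\Pi_{\Sp}(A_a)<P_a+4 .
\]
If $a=\pi/k$ for an integer $k\ge2$, then $\Pi_{\Sp}(A_a)=P_a$, and the infimum is achieved by the sheet $D_k$ of Proposition \ref{prop:spiral}.
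\end{thm}
\begin{proof}
The lower bound follows from \eqref{eq:support} in Proposition \ref{prop:sphere}, and equality for $a=\pi/k$ from Proposition \ref{prop:spiral}. If $\pi/(k+1)\le a\le\pi/k$, monotonicity gives $\Pi_{\Sp}(A_a)\le P_{\pi/(k+1)}$ and $P_a\ge P_{\pi/k}$. By \eqref{eq:deriv}, with $u=\pi/(2x)$ and $x\ge2$,
\[
\frac{d}{dx}P_{\pi/x}=\frac{4u^2\cos2u}{\sin^2u}\le4u^2\cot^2u<4 .
\]
Hence $P_{\pi/(k+1)}<P_{\pi/k}+4$.
\end{proof}

The pairs (area, perimeter) for $D_2$, $D_3$ and $D_4$ are approximately $(17.62,16.15)$, $(14.84,17.46)$ and $(13.85,20.10)$. For comparison, the smallest square wrapper \cite{DDIL} has $(19.74,17.77)$. Expanding \eqref{eq:curve} for small $a$ gives
\[
\Pi_{\Sp}(4\pi+\eps)=\Bigl(\frac{32\pi^3}{3\eps}\Bigr)^{1/2}+O(1).
\]
The leading term has a counterpart on every smooth convex surface.

\begin{thm}\label{thm:convex}
For every smooth convex surface $M$,
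\[
\lim_{\eps\to0}\ \eps\,\Pi_M(|M|+\eps)^2=\frac16\Bigl(\int_MK^{1/3}\Bigr)^3 .
\]
\end{thm}
\begin{proof}
Combine the upper bound of Proposition \ref{prop:strips} with the lower bound of Proposition \ref{prop:convex}.
\end{proof}

The upper bound uses strips whose width is proportional to $K^{-1/3}$. By H\"older's inequality and the Gauss--Bonnet theorem, the limit is at most $\frac{2\pi}3|M|^2$, with equality only for round spheres. In this regime the sphere is therefore the most expensive convex surface of a given area.

\subsection{Related work}

The model is due to Demaine, Demaine, Iacono and Langerman \cite{DDIL}; see also the lecture \cite{Dem}, which discusses the Pareto curve. They determined the smallest square that wraps the sphere, showed that a slightly smaller equilateral triangle suffices, and constructed petal-shaped and comb-shaped wrappers. They obtain wrappings by following geodesics away from an unstretched path, and our maps are of the same kind. Cole, Demaine and Fox-Epstein \cite{CDF} studied rectangular sheets, and bounded the area of the sphere that a stadium-shaped piece of paper can cover. Proposition \ref{prop:sphere} extends an estimate of that type to arbitrary sheets, in terms of area and perimeter alone. We know of no earlier sharp lower bound for either of our two questions.

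The spherical curves in Section \ref{sec:spiral} are not new: they are open sphere-filling ropes, as constructed and classified by Gerlach and von der Mosel \cite{GvdM}. What we add is that their planar developments do not overlap and are optimal wrappers. Bartholdi and Henriques \cite{BH} showed that a thin spiral peel of constant width flattens to an approximate Euler spiral; they did not consider optimality.

Our lower bound draws on two earlier ideas. Gorbovickis \cite{Gor} used the tree of centers of maximal discs to prove the Kneser--Poulsen conjecture for simply connected unions of discs in the sphere and the hyperbolic plane. That result compares two configurations in the same space, whereas we need the precise loss of area in passing from the plane to a curved surface. The second idea is to bound the area of a tube by the area that a moving disc sweeps out, as in the inequality of Hotelling and Naiman \cite{Hot,Nai}.

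Related questions have been studied in asymptotic or numerical settings. Tobasco \cite{Tob} analyzed maximal coverage by a shallow shell of given shape, where the medial axis appears through convex duality. The power law for the strip width in Theorem \ref{thm:convex} parallels the one found by Mosconi and Tilli \cite{MT} for the average-distance problem. Sharp and Crane \cite{SC} compute cuts that balance length against conformal distortion.

\section{Upper bounds}\label{sec:upper}

All maps in this section are continuous and piecewise smooth. Such a map is short if its differential has norm at most one on each piece.

\subsection{The stadium and the spirals}\label{sec:spiral}

\begin{prop}\label{prop:spiral}
Let $k\ge2$ be an integer and $a=\pi/k$. There is a sheet $D_k$ that wraps $\Sp$ and has area $A_a$ and perimeter $P_a$. For $k=2$ it is the stadium.
\end{prop}

\begin{proof}
\emph{Step 1: A curve on the sphere.}
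We use a construction from \cite{GvdM}. Let $e(\theta)=(\cos\theta,\sin\theta,0)$. For even $j$ let $H_j$ be the closed upper hemisphere and $N_j=e(0)$. For odd $j$ let $H_j$ be the closed lower hemisphere and $N_j=e(a)$. For $0\le j\le k$ define
\[
\gamma_j:=\{p\in H_j:d_{\Sp}(p,N_j)=ja\},\qquad
Z_j:=\{p\in H_j:|d_{\Sp}(p,N_j)-ja|\le a\}.
\]
The sets $Z_j$ with $j$ even cover the upper hemisphere, and those with $j$ odd cover the lower one.

The sets $\gamma_0$ and $\gamma_k$ are points. Each other $\gamma_j$ is a semicircle of length $\pi\sin ja$ that meets the equator at right angles. The sets $\gamma_j$ and $\gamma_{j+1}$ meet at $e(-ja)$ if $j$ is even, and at $e((j+1)a)$ if $j$ is odd. Therefore $\gamma_1,\dots,\gamma_{k-1}$ form a $C^1$ curve from $\gamma_0$ to $\gamma_k$, of length
\[
\pi\sum_{j=1}^{k-1}\sin ja=\pi\cot\frac a2=L_a=:L .
\]
Parametrize it by arclength as $\gamma:[-L/2,L/2]\to\Sp$. The unit normal $\bar n$ that points toward $N_j$ along $\gamma_j$ is continuous at the junctions. With respect to it, the geodesic curvature on $\gamma_j$ is $\kappa=\cot ja$. For $1\le j\le k-1$, the set $Z_j$ is swept out by the normal geodesic segments of length $2a$ centered on $\gamma_j$. The sets $Z_0$ and $Z_k$ are half-caps of radius $a$ lying beyond the two ends of $\gamma$.
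\medskip

\emph{Step 2: The sheet and the map.}
Let $c:[-L/2,L/2]\to\R^2$ be a unit-speed curve with the same signed curvature $\kappa(s)$, and let $\tau,n$ be its tangent and normal. Let $D_k$ be the union of the normal segments $\{c(s)+tn(s):|t|\le a\}$ and the two half-discs of radius $a$ beyond the ends of $c$. We show in Step 3 that these segments are pairwise disjoint, that each half-disc meets them only in its own diameter, and that the half-discs are disjoint. Granting this, $D_k$ is homeomorphic to a closed disc. Since $|\kappa|a\le a\cot a<1$, its area is $2aL+\pi a^2=A_a$ and its perimeter is $2L+2\pi a=P_a$.

Define
\[
f(c(s)+tn(s)):=\gamma(s)\cos t+\bar n(s)\sin t,
\]
and map the half-discs onto $Z_0$ and $Z_k$ by the exponential map, which is short. Then $f$ is continuous and onto. In the coordinates $(s,t)$, the flat metric and the pulled-back spherical metric are
\[
dt^2+(1-\kappa t)^2ds^2\qquad\text{and}\qquad dt^2+(\cos t-\kappa\sin t)^2ds^2 .
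\]
Write $\kappa=\cot\theta$ with $\theta=ja$. As $\theta-t\in[0,\pi]$, concavity of the sine gives
\[
0\le\cos t-\kappa\sin t=\frac{\sin(\theta-t)}{\sin\theta}\le1-\kappa t .
\]
Hence $f$ is short. For $k=2$ we have $\kappa=0$ and $L=\pi$, so the sheet is the stadium.
\medskip

\emph{Step 3: The sheet does not overlap itself.}
Since $\kappa(-s)=-\kappa(s)$ almost everywhere, the construction is symmetric under the point reflection in $c(0)$. On $[-L/2,0)$ the curvature is nonnegative and nonincreasing. Fix $s_1\in(-L/2,0]$, and choose coordinates $(x,y)$ in which $c(s_1)=0$, $\tau(s_1)=(1,0)$ and $n(s_1)=(0,1)$. We claim that for every $s<s_1$
\begin{equation}\label{eq:claim}
B^-(s):=\{c(s)+v:|v|\le a,\ v\cdot\tau(s)\le0\}\ \subset\ W:=\{x<0,\ y\ge-a\}\cup\{y>a\}.
\end{equation}
This suffices. Indeed, $B^-(s)$ contains the normal segment at $s$, and $B^-(-L/2)$ is the first half-disc, while $W$ is disjoint from the normal segment at $s_1$. So neither half of the sheet overlaps itself. Taking $s_1=0$, the two halves lie in $W$ and $-W$ apart from their common segment, and $W\cap(-W)=\emptyset$.

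To prove \eqref{eq:claim}, follow $c$ backward from $s_1$ to $s$. We first traverse a straight piece of length $\ell\ge0$, and then circular arcs that turn through a total angle $\psi\ge0$. Let $\rho(\varphi)$ be the radius of curvature after turning through the angle $\varphi\in(0,\psi)$, and put $\rho=0$ for $\varphi>\psi$. Then $\tau(s)=(\cos\psi,-\sin\psi)$ and $c(s)=(-X,Y)$, where
\[
X=\ell+\int_0^\psi\rho\cos\varphi\,d\varphi,\qquad Y=\int_0^\psi\rho\sin\varphi\,d\varphi .
\]
The function $\rho$ is nonincreasing. Its values have the form $\tan ja$ with $0\le ja<\pi/2$, so distinct values differ by more than $a$. The $j$-th arc turns through the angle $\pi\cos ja<\pi$. It follows that $\rho(\varphi)-\rho(\varphi+\pi)>a$ for almost every $\varphi\in(0,\psi)$.

If $\psi\ge\pi$, then
\[
Y=\sum_{i\ge0}\int_0^\pi\bigl[\rho(\varphi+2i\pi)-\rho(\varphi+2i\pi+\pi)\bigr]\sin\varphi\,d\varphi>2a,
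\]
and so $B^-(s)\subset\{y>a\}$.

Suppose that $\psi<\pi$. On $(0,\psi)$ the function $\rho-a$ is positive and nonincreasing, and $\int_0^u\cos\varphi\,d\varphi>0$ for $0<u<\pi$. Also $\ell>0$ if $\psi=0$. Therefore
\[
X>a\sin\psi,\qquad Y\ge a(1-\cos\psi).
\]
In particular $y\ge-a$ on $B^-(s)$. If $\psi\le\pi/2$, every $v$ in \eqref{eq:claim} has first component at most $a\sin\psi$, so $x<0$ on $B^-(s)$. If $\psi>\pi/2$, then $Y-a\ge a|\cos\psi|$. The squared distance from $c(s)$ to the quadrant $\{x\ge0,\ y\le a\}$ is then $X^2+(Y-a)^2>a^2$, so $B^-(s)$ misses this quadrant. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Strips of variable width on a convex surface}

\begin{prop}\label{prop:strips}
Let $I:=\int_MK^{1/3}$. Then $\limsup_{\eps\to0}\eps\,\Pi_M(|M|+\eps)^2\le I^3/6$.
\end{prop}

\begin{proof}
Divide $M$ into finitely many smooth triangles $V_i$, each contained in the interior of a coordinate rectangle on which the metric has the semigeodesic form $du^2+G(u,v)^2dv^2$. In such coordinates $G_{uu}=-KG$. Choose constants $K_i>\max_{V_i}K$. By taking the triangles small, we can make $I':=\sum_iK_i^{1/3}|V_i|$ as close to $I$ as we wish. These choices are now fixed, and the symbols $O$ and $o$ refer to a parameter $h\to0$.
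\medskip

\emph{Step 1: Cutting.}
Set $a_i:=hK_i^{-1/3}$, and cut $V_i$ along the grid lines $u\in u_0+2a_i\Z$ and $v\in v_0+h^{1/2}\Z$. By Sard's theorem and averaging, we can choose $u_0,v_0$ so that $\partial V_i$ crosses the grid transversally at $O(h^{-1})$ points, none of which is a node of the grid or a vertex of $V_i$. This divides $M$ into $N=O(h^{-3/2})$ piecewise smooth Jordan regions, each contained in one cell of a grid.

The lines $u=\text{const}$ in $V_i$ have total length at most $(1+o(1))|V_i|/(2a_i)$, and each is counted from both sides. All other cuts have total length $O(h^{-1/2})$. So the perimeters of the pieces add up to at most $(1+o(1))I'/h$.
\medskip

\emph{Step 2: Flattening.}
Near the cell with midline $u=\bar u$, consider the metric
\[
du^2+\hat G^2dv^2,\qquad \hat G(u,v):=G(\bar u,v)+(u-\bar u)G_u(\bar u,v).
\]
This is the Euclidean metric in normal coordinates around a planar curve of bounded curvature and length $O(h^{1/2})$. For small $h$ it identifies a neighborhood of the cell with a planar domain, contained in a rectangle with sides $O(h^{1/2})$ and $O(h)$. From $G_{uu}=-KG$ and $K\ge0$ we obtain
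\[
0\le\hat G-G\le(1+o(1))\tfrac12K_i\,G\,(u-\bar u)^2 .
\]
The first inequality shows that the map from the planar domain to $M$ is short. Since $(u-\bar u)^2$ has mean $a_i^2/3$ across a cell, the second shows that the flattened pieces have total area and total perimeter at most
\begin{equation}\label{eq:totals}
|M|+(1+o(1))\frac{h^2I'}6\qquad\text{and}\qquad(1+o(1))\frac{I'}h .
\end{equation}

\emph{Step 3: Joining the pieces.}
Stand each flattened piece upright, so that it lies in a vertical strip of width $O(h)$. Enclose it in the interior of a slightly larger simple polygon with a unique lowest vertex. The enlargement can be made so small that \eqref{eq:totals} still holds and the short map $f_m$ of the $m$-th piece is still defined on the polygon. Truncate the lowest vertex to obtain a horizontal bottom edge of length $2\eta$, where $\eta>0$ is as small as we like. Let $p_m\in M$ be the image of the midpoint of this edge.

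Any $N$ points of a square can be visited by a path of length $O(N^{1/2})$ \cite{Few}. The same holds on $M$, which is covered by finitely many charts. We may therefore number the pieces so that $\sum_md_M(p_m,p_{m+1})=O(h^{-3/4})$. Place them from left to right, with their bottom edges on the line $y=0$, leaving a gap $d_M(p_m,p_{m+1})+h$ between consecutive strips. They occupy an interval $[0,\Lambda]$ of values of $x$, where
\[
\Lambda=O(Nh)+O(h^{-3/4})=o(1/h).
\]

Below the bottom edge $[x_m-\eta,x_m+\eta]\times\{0\}$ attach a rectangle of height $\eta$. Map its point $(x,y)$ to $f_m(\tilde x,0)$, where $\tilde x$ is the point of $[x_m-\eta-y,\ x_m+\eta+y]$ closest to $x$. This map is short, agrees with $f_m$ on the top side, and equals $p_m$ on the bottom side. Finally attach the bar $[0,\Lambda]\times[-2\eta,-\eta]$. Map it to $M$ by a $1$-Lipschitz function of $x$ that equals $p_m$ on $[x_m-\eta,x_m+\eta]$.

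The result is a simple polygon that wraps $M$. For small enough $\eta$, its area and perimeter still obey \eqref{eq:totals}. Given $\delta\in(0,1)$ and a small $\eps$, choose $h$ with $h^2I'/6=(1-\delta)\eps$. We obtain
\[
\limsup_{\eps\to0}\eps\,\Pi_M(|M|+\eps)^2\le\frac{(I')^3}{6(1-\delta)},
\]
and it remains to let $\delta\to0$ and $I'\to I$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All our lower bounds rest on two lemmas. The first, in Section \ref{sec:tree}, concerns the sheet alone: it produces a family of discs indexed by a tree, together with a measure that records area and perimeter. The second, in Section \ref{sec:sweep}, bounds the area covered by the images of these discs. Section \ref{sec:sphere} combines them for the sphere, Section \ref{sec:unique} treats the case of equality in Theorem \ref{thm:stadium}, and Section \ref{sec:convex} deals with general convex surfaces.

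\subsection{Covering a sheet by a tree of discs}\label{sec:tree}

Let $T$ be a finite rooted metric tree, with each edge parametrized by arclength $\sigma$ in the direction away from the root. A \emph{disc tree} is a family of closed discs $B(y(\sigma),r(\sigma))\subset\R^2$, $\sigma\in T$, where $y$ and $r$ are continuous on $T$, smooth on each edge, and satisfy the following conditions.
\begin{enumerate}
\item[(i)] The root lies on only one edge, the \emph{stem}. On the stem $y$ is constant, and $r$ increases with unit speed from $0$ to $R:=\max_Tr$.
\item[(ii)] On every other edge, $r>0$ and $y$ moves along a line with unit speed.
\end{enumerate}
The moving circle has normal velocity $r'+|y'|\cos\varphi$ at angle $\varphi$ from the direction of motion. We define a measure $w$ on $T$ by
\begin{equation}\label{eq:w}
dw:=\Bigl(\int_0^{2\pi}(r'+|y'|\cos\varphi)_+\,d\varphi\Bigr)d\sigma .
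\end{equation}
On the stem, $dw=2\pi\,dr$.

\begin{lem}\label{lem:tree}
Let $D$ be a sheet, $F\subset\inte D$ a compact set, and $\eta>0$. There is a disc tree whose discs lie in $\inte D$ and cover $F$, such that
\[
w(T)\le P(D)+\eta,\qquad\int_Tr\,dw\le A(D).
\]
\end{lem}

\begin{proof}
\emph{Step 1: A triangulated polygon.}
Let $\Phi$ be a conformal map of the unit disc onto $\inte D$. As $\partial D$ is rectifiable, $\Phi'$ belongs to the Hardy space $H^1$, and the images of the circles $|z|=t<1$ have length at most $P(D)$ \cite[Chapter 3]{Dur}. For $t$ close to $1$ we obtain a smooth Jordan curve $\Gamma\subset\inte D$ that encloses $F$ and has length at most $P(D)$. Since $\Gamma$ is smooth and embedded, there is $\rho>0$ such that every circle through three points of $\Gamma$ has radius at least $\rho$ \cite{GM}.

Divide $\Gamma$ into arcs of length at most $h$. For small $h$, their chords are the sides of a simple polygon $Q\supset F$. Moreover, the closed disc having a side as its diameter lies in $\inte D$ and contains no third vertex of $Q$.

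Every simple polygon has a triangulation by diagonals in which the two angles opposite each diagonal have sum at most $\pi$. This is the constrained Delaunay triangulation \cite{LL}, and we fix one for $Q$. Its dual graph is a tree, which we root at a triangle with the largest circumradius $R$.

Every other triangle is entered through one of its sides. The remaining sides, and all three sides of the root triangle, will be called \emph{exits}. For an exit $e$ of a triangle $\Delta$, let $S_e$ be the circular segment that $e$ cuts off from the circumdisc of $\Delta$, on the side away from $\Delta$. Half the central angle of $S_e$ equals the angle of $\Delta$ opposite $e$. Set
\begin{equation}\label{eq:Splus}
S^+(\Delta):=\Delta\cup\bigcup_{e\text{ exit of }\Delta}S_e .
\end{equation}
This is the whole circumdisc for the root triangle, and otherwise the part of the circumdisc ahead of the entrance side. Its circular arc is the union of the arcs of the segments $S_e$ in \eqref{eq:Splus}.
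\medskip

\emph{Step 2: The disc tree.}
Along the stem we grow the circumdisc of the root triangle from its center. Now let $e$ be a diagonal of length $2b$, leading from $\Delta$ to its child $\Delta'$. Parametrize the discs that have $e$ as a chord by the signed distance $x$ from $e$ to the center, counted positive toward $\Delta'$. The radius is $r=(x^2+b^2)^{1/2}$. The segment ahead of $e$ has half central angle $\alpha\in(0,\pi)$, where
\[
r\sin\alpha=b,\qquad r\cos\alpha=-x,\qquad r'=-\cos\alpha,\qquad r\alpha'=\sin\alpha .
\]
As $x$ increases, the segment ahead of $e$ grows and the segment behind $e$ shrinks.

Let $x_0$ and $x_1$ correspond to the circumdiscs of $\Delta$ and $\Delta'$. Then $\alpha(x_0)$ is the angle of $\Delta$ opposite $e$, and $\pi-\alpha(x_1)$ is the angle of $\Delta'$ opposite $e$. The Delaunay condition gives $x_0\le x_1$, and so
\begin{equation}\label{eq:nested}
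S_e\subset S^+(\Delta').
\end{equation}
We take $[x_0,x_1]$ as the edge of $T$ associated with $e$, contracting it to a point if $x_0=x_1$. Since $r$ is convex in $x$, we have $\max_Tr=R$. This defines a disc tree, and its discs cover $Q$.
\medskip

\emph{Step 3: The measure.}
On the edge just described, the density in \eqref{eq:w} is
\[
\int_{-\alpha}^{\alpha}(\cos\varphi-\cos\alpha)\,d\varphi=2(\sin\alpha-\alpha\cos\alpha).
\]
The segment ahead of $e$ has arc length $2r\alpha$ and area $r^2\alpha+bx$, and
\[
(2r\alpha)'=2(\sin\alpha-\alpha\cos\alpha),\qquad(r^2\alpha+bx)'=2r(\sin\alpha-\alpha\cos\alpha).
\]
The edge therefore contributes $\operatorname{arc}S^+(\Delta')-\operatorname{arc}S_e$ to $w(T)$, and $|S^+(\Delta')|-|S_e|$ to $\int r\,dw$. The stem contributes $2\pi R$ and $\pi R^2$, which are the arc length and area of $S^+$ for the root triangle. When we add the contributions and use \eqref{eq:Splus}, the segments on diagonals cancel. We are left with
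\begin{equation}\label{eq:telescope}
w(T)=\sum_{e\subset\partial Q}\operatorname{arc}S_e,\qquad\int_Tr\,dw=|Q|+\sum_{e\subset\partial Q}|S_e| .
\end{equation}

Let $e$ be a side of $Q$, and $\alpha_e$ the opposite angle in its triangle. The third vertex of that triangle lies outside the disc with diameter $e$, so $\alpha_e<\pi/2$. Hence $S_e$ lies in that disc. Also $\sin\alpha_e\le h/(2\rho)$, so the ratio $\alpha_e/\sin\alpha_e$ of arc to chord tends to $1$ uniformly as $h\to0$. By \eqref{eq:telescope}, $w(T)$ tends to the length of $\Gamma$, and $\int r\,dw$ tends to the area enclosed by $\Gamma$. That area is less than $A(D)$, so both estimates hold for small $h$.
\medskip

\emph{Step 4: The discs lie in the sheet.}
The set $Q^+:=Q\cup\bigcup_{e\subset\partial Q}S_e$ is contained in $\inte D$. By \eqref{eq:Splus}, \eqref{eq:nested} and induction from the leaves, every $S^+(\Delta)$ lies in $Q^+$. In particular the discs on the stem do. Each disc on the edge from $\Delta$ to $\Delta'$ is contained in the union of $S^+(\Delta')$ and the circumdisc of $\Delta$. Induction from the root now shows that all the discs lie in $Q^+$.
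\end{proof}

\subsection{The area swept out on the surface}\label{sec:sweep}

Let $f:D\to M$ be short, and take a disc tree as in Lemma \ref{lem:tree}. The map $p:=f\circ y:T\to M$ is Lipschitz, with $|p'|\le|y'|$. For $T_0\subset T$, let $U(T_0)$ be the union of the closed geodesic balls with centers $p(\sigma)$ and radii $r(\sigma)$, $\sigma\in T_0$. Write $U:=U(T)$.

The radii of each planar disc lie in $D$, so $f$ maps the disc into the corresponding ball. Hence $U\supset f(F)$. Since $f(\partial D)$ is a rectifiable curve, it has area zero, and therefore
\begin{equation}\label{eq:exhaust}
|f(D)\setminus U|\to0\qquad\text{as }F\text{ exhausts }\inte D .
\end{equation}

Choose a Lipschitz orthonormal frame along $p$ on each edge, and let $\xi(\sigma,\varphi)$ be the unit vector at $p(\sigma)$ with angle $\varphi$ in this frame. Define
\[
q(\sigma,\varphi):=\exp_{p(\sigma)}\bigl(r(\sigma)\xi(\sigma,\varphi)\bigr),\qquad
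d\nu:=(r'+\langle p',\xi\rangle)_+\,d\varphi\,d\sigma .
\]
Set $J(\sigma,\varphi):=|\partial_\varphi q|$ if the geodesic $t\mapsto\exp_p(t\xi)$, $0\le t\le r$, is minimizing, and $J:=0$ otherwise.

\begin{lem}\label{lem:sweep}
The marginal of $\nu$ on $T$ is at most $w$. If $T_0\subset T$ is closed and contains the root, then for every Borel function $\zeta\ge0$ on $M$,
\begin{equation}\label{eq:sweep}
\int_{U\setminus U(T_0)}\zeta\ \le\ \int_{(T\setminus T_0)\times[0,2\pi)}\zeta(q)\,J\,d\nu .
\end{equation}
In particular, taking $T_0$ to be the root, $\int_U\zeta\le\int\zeta(q)J\,d\nu$.
\end{lem}

\begin{proof}
The function $v\mapsto\int_0^{2\pi}(r'+v\cos\varphi)_+\,d\varphi$ is even and convex, and so it is nondecreasing for $v\ge0$. As $|p'|\le|y'|$, this proves the first assertion.

Let $z\in U\setminus U(T_0)$. Follow the path in $T$ from the root to a point whose ball contains $z$, and let $\sigma$ be the first point of this path with $d_M(p(\sigma),z)\le r(\sigma)$. Then $\sigma\notin T_0$ and $d_M(p(\sigma),z)=r(\sigma)$. Thus $z=q(\sigma,\varphi)$ for some $\varphi$ whose geodesic is minimizing.

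On each edge $q$ is Lipschitz, so it maps null sets to null sets. Discarding a null set of points $z$, we may assume that $\sigma$ is interior to an edge and that $p$ is differentiable there. For small $t>0$, the choice of $\sigma$ and the first variation formula give
\[
r(\sigma-t)<d_M(p(\sigma-t),z)\le r(\sigma)+t\langle p',\xi\rangle+o(t).
\]
It follows that $r'+\langle p',\xi\rangle\ge0$ at $(\sigma,\varphi)$.

By the Gauss lemma, $\partial_\varphi q$ is orthogonal to the geodesic, and the component of $\partial_\sigma q$ along the geodesic is $r'+\langle p',\xi\rangle$. Therefore $q$ has Jacobian $J\,(r'+\langle p',\xi\rangle)$ almost everywhere on the set where $\sigma\notin T_0$, the geodesic is minimizing, and $r'+\langle p',\xi\rangle\ge0$. We have shown that the image of this set contains almost all of $U\setminus U(T_0)$. The area formula gives \eqref{eq:sweep}.
\end{proof}

\subsection{Lower bound for the sphere}\label{sec:sphere}

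\begin{prop}\label{prop:sphere}
Let $D$ be a sheet with area $A$ and perimeter $P$, and let $f:D\to\Sp$ be short. If $0<a\le\pi/2$ and $2\pi a\le P$, then
\begin{equation}\label{eq:iso}
|f(D)|\le2\pi(1-\cos a)+(P-2\pi a)(\sin a-a\cos a)+(A-\pi a^2)\cos a .
\end{equation}
If $D$ wraps $\Sp$, then for every $a\in(0,\pi/2]$
\begin{equation}\label{eq:support}
(P-P_a)(\sin a-a\cos a)+(A-A_a)\cos a\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Take a disc tree from Lemma \ref{lem:tree}. On the sphere $J=\sn r$, where $\sn r:=\sin r$ for $r\le\pi$ and $\sn r:=0$ for $r>\pi$. Let $m$ be the image of $w$ under $r$, with a point mass added at $0$ to make the total mass exactly $P+\eta$. Lemmas \ref{lem:tree} and \ref{lem:sweep} give
\begin{equation}\label{eq:moments}
|U|\le\int\sn r\,dm,\qquad\int dm=P+\eta,\qquad\int r\,dm\le A .
\end{equation}
Separating the contribution of the stem, we can write
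\begin{equation}\label{eq:split}
m=2\pi\,dr|_{[0,R]}+m',\qquad m'\ge0\text{ supported in }[0,R].
\end{equation}

Consider the gap between $\sn$ and its tangent line at $a$,
\[
g(r):=\sin a+(r-a)\cos a-\sn r .
\]
It is positive on $[0,\infty)\setminus\{a\}$ and decreasing on $[0,a]$. We claim that
\begin{equation}\label{eq:gap}
X:=\int g\,dm-2\pi\int_0^ag\,dr\ \ge\ 0 .
\end{equation}
For $R\ge a$ this follows from \eqref{eq:split}. For $R<a$, the measure $m'$ has mass at least $P-2\pi R$, and $g\ge g(R)$ on its support. Since $g\le g(R)$ on $[R,a]$, we get
\begin{equation}\label{eq:smallR}
X\ge(P-2\pi R)\,g(R)-2\pi\int_R^ag\,dr\ge(P-2\pi a)\,g(R)\ge0 .
\end{equation}

From \eqref{eq:moments} and the definition of $X$,
\begin{equation}\label{eq:withX}
|U|+X\le(P+\eta)(\sin a-a\cos a)+A\cos a-2\pi\int_0^ag\,dr .
\end{equation}
The last term is given by
\[
2\pi\int_0^ag\,dr=2\pi a(\sin a-a\cos a)+\pi a^2\cos a-2\pi(1-\cos a).
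\]
Let $\eta\to0$ and let $F$ exhaust $\inte D$. Using \eqref{eq:exhaust} and \eqref{eq:gap}, we obtain \eqref{eq:iso}.

If $D$ wraps $\Sp$, then $A\ge4\pi$, and the isoperimetric inequality gives $P\ge4\pi>\pi^2$. So \eqref{eq:iso} holds for all $a\in(0,\pi/2]$, with left side $4\pi$. By \eqref{eq:curve} and \eqref{eq:fill}, its right side equals $4\pi$ when $(A,P)=(A_a,P_a)$. Subtraction gives \eqref{eq:support}.
\end{proof}

\subsection{Rigidity of the sheet with least perimeter}\label{sec:unique}

\begin{prop}\label{prop:unique}
If $D$ wraps $\Sp$ and $P(D)=\pi^2+2\pi$, then $D$ is congruent to $D_2$.
\end{prop}

The plan is to show that the discs of radius close to $\pi/2$ cover almost all of the sphere, and that their centers can be joined using a length of only about $\pi$. This will force a straight segment of centers whose ends are sent to antipodal points.

\begin{proof}
Let $f:D\to\Sp$ be short and onto. Take disc trees $T_n$ with $\eta_n\to0$ and $|U_n|\to4\pi$. We use the notation of the preceding proof with $a=\pi/2$, so that $g=1-\sn$.
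\medskip

\emph{Step 1: The radii concentrate at $\pi/2$.}
Inequality \eqref{eq:withX} becomes $X_n\le4\pi-|U_n|+\eta_n$, so $X_n\to0$. If $R_n<\pi/2$, then $X_n\ge2\pi g(R_n)$ by \eqref{eq:smallR}. If $R_n\ge\pi/2$, then $X_n\ge2\pi\int_{\pi/2}^{R_n}g\,dr$. Consequently $R_n\to\pi/2$, and then \eqref{eq:split} gives
\[
\int g\,dm_n'\to0,\qquad\int dm_n'\to2\pi .
\]
Choose $\delta_n\to0$ so slowly that $|R_n-\pi/2|\le\delta_n$ and $\int g\,dm_n'<2\pi\delta_n\,g(\pi/2-\delta_n)$. Let $T_n'$ be the tree with the stem removed, rooted at the end $o_n$ of the stem. Put $T_n^*:=\{\sigma\in T_n':r\ge\pi/2-\delta_n\}$. Then $o_n\in T_n^*$, and
\begin{equation}\label{eq:conc}
w(T_n')\le2\pi+o(1),\qquad w(T_n'\setminus T_n^*)<2\pi\delta_n .
\end{equation}

Integrating $r'+\cos\varphi$ in \eqref{eq:w} over the whole circle, or only over the half where $\cos\varphi>0$, we see that on $T_n'$
\begin{equation}\label{eq:density}
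dw\ge2\pi r'\,d\sigma\qquad\text{and}\qquad dw\ge(2+\pi r')\,d\sigma .
\end{equation}
On the path from $o_n$ to any point of $T_n^*$ we have $r>\pi/2-2\delta_n$. Otherwise $r$ would increase by at least $\delta_n$ along an arc of $T_n'\setminus T_n^*$, and the first inequality in \eqref{eq:density} would contradict \eqref{eq:conc}.
\medskip

\emph{Step 2: A short subtree.}
Apply \eqref{eq:sweep} with $\zeta=1$ and with $T_0$ the union of $T_n^*$ and the stem. By \eqref{eq:conc}, $|U(T_n^*)|\to4\pi$. The balls in question have radius at most $\pi/2+\delta_n$. Hence the distance from the origin to the convex hull of $p(T_n^*)$ in $\R^3$ tends to zero. Indeed, if a plane at a fixed distance from the origin separated the two, a cap of fixed size would stay uncovered.

By Carath\'eodory's theorem, there are four points of $T_n^*$ such that the convex hull of their images under $p$ is within $o(1)$ of the origin. Let $Y_n$ be the union of the paths from $o_n$ to these points. It consists of at most four nonoverlapping arcs directed away from $o_n$, and $r$ varies by at most $3\delta_n$ on $Y_n$. The second inequality in \eqref{eq:density} and \eqref{eq:conc} give
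\[
2\operatorname{length}(Y_n)-12\pi\delta_n\le w(Y_n)\le2\pi+o(1).
\]
Thus $\operatorname{length}(Y_n)\le\pi+o(1)$.
\medskip

\emph{Step 3: Passing to the limit.}
Let $\ell_n$ be the length of a longest arc in $Y_n$. Every point of $Y_n$ is within distance $\ell_n/2$ of the midpoint of this arc, so $p(Y_n)$ lies in a cap of radius $\ell_n/2$. Its convex hull comes within $o(1)$ of the origin, and therefore $\ell_n\ge\pi-o(1)$. It follows that $\ell_n\to\pi$ and that the rest of $Y_n$ has length $o(1)$.

Restrict $y$ to these arcs and pass to a subsequence. We obtain a $1$-Lipschitz curve $x:[-\pi/2,\pi/2]\to D$ such that the disc of radius $\pi/2$ around each $x(s)$ lies in $D$, and such that the origin belongs to the convex hull of the points $f(x(s))$.

Since $f$ is short, $f(x(0))\cdot f(x(s))\ge\cos s$. This is nonnegative for all $s$, and positive unless $s=\pm\pi/2$. So the origin is a convex combination of the two points $f(x(\pm\pi/2))$, which must be antipodal. Every path in $D$ between $x(-\pi/2)$ and $x(\pi/2)$ then has length at least $\pi$. Thus $x$ is a shortest path, and as it lies in $\inte D$, it is a straight segment of length $\pi$.

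We conclude that $D$ contains a copy of $D_2$. A Jordan curve enclosing a convex body is strictly longer than the boundary of that body, unless the two coincide. Since $P(D)=P(D_2)$, the sheet equals this copy of $D_2$.
\end{proof}

\subsection{Lower bound for convex surfaces}\label{sec:convex}

For $\delta>0$, let $K_\delta(z)$ be the minimum of $K$ on the closed geodesic ball of radius $\delta$ around $z$.

\begin{prop}\label{prop:convex}
If a sheet with area $A$ and perimeter $P$ wraps $M$, then for every $\delta>0$
\begin{equation}\label{eq:convexbound}
\int_MK_\delta^{1/3}\le\bigl(6(A-|M|)\bigr)^{1/3}\Bigl(P^{2/3}+(A/\delta)^{2/3}\Bigr).
\end{equation}
Consequently $\liminf_{\eps\to0}\eps\,\Pi_M(|M|+\eps)^2\ge\frac16\bigl(\int_MK^{1/3}\bigr)^3$.
\end{prop}

\begin{proof}
Take a disc tree from Lemma \ref{lem:tree}, and set $s:=\min\{r,\delta\}$. We first show that
\begin{equation}\label{eq:jacobi}
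r-J\ge\tfrac16K_\delta(q)\,J\,s^2 .
\end{equation}
This is trivial when $J=0$. Otherwise the geodesic is minimizing, and $J=j(r)$, where $j$ solves $j''=-Kj$ along the geodesic with $j(0)=0$ and $j'(0)=1$. There are no conjugate points before $r$, so $j$ is nonnegative and concave on $[0,r]$. Hence $j(t)\ge tJ/r$, and
\[
r-J=\int_0^r(r-t)Kj\,dt\ge K_\delta(q)\,J\int_{r-s}^r\frac{(r-t)t}r\,dt=K_\delta(q)\,J\Bigl(\frac{s^2}2-\frac{s^3}{3r}\Bigr).
\]
Since $s\le r$, this proves \eqref{eq:jacobi}. In particular $J\le r$.

By Lemmas \ref{lem:tree} and \ref{lem:sweep}, the measure $\nu$ has mass at most $P+\eta$, and $|U|\le\int J\,d\nu\le\int r\,d\nu\le A$. Integrating \eqref{eq:jacobi} gives
\[
\int K_\delta(q)\,J\,s^2\,d\nu\le6(A-|U|)=:E .
\]
Where $r\le\delta$ we have $J\le s$, and H\"older's inequality yields
\[
\int_{\{r\le\delta\}}K_\delta(q)^{1/3}J\,d\nu\le\Bigl(\int_{\{r\le\delta\}}K_\delta(q)J^3\,d\nu\Bigr)^{1/3}(P+\eta)^{2/3}\le E^{1/3}(P+\eta)^{2/3}.
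\]
Where $r>\delta$ we have $s=\delta$, and so
\[
\int_{\{r>\delta\}}K_\delta(q)^{1/3}J\,d\nu\le\Bigl(\int_{\{r>\delta\}}K_\delta(q)J\,d\nu\Bigr)^{1/3}\Bigl(\int J\,d\nu\Bigr)^{2/3}\le E^{1/3}(A/\delta)^{2/3}.
\]
By Lemma \ref{lem:sweep} with $\zeta=K_\delta^{1/3}$, the sum of these two bounds is at least $\int_UK_\delta^{1/3}$. Letting $\eta\to0$ and using \eqref{eq:exhaust}, we obtain \eqref{eq:convexbound}.

For the last assertion, apply \eqref{eq:convexbound} to sheets with $A\le|M|+\eps$. Let $\eps\to0$ with $\delta$ fixed, and then let $\delta\to0$, noting that $K_\delta\to K$ uniformly.
\end{proof}

\end{document}
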